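\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of synchronization for KPZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rosati's theorem on exponential synchronization and the
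one force, one solution principle for KPZ-like equations on the torus with
ergodic noise. It rests on one formula, the derivative of $h\mapsto\log(Ae^h)$,
and on the ergodic theorem. It also gives more: the full contraction rate in the
strongest H\"older norm available, uniformly over initial data, with
time-independent height shifts. For the forward H\"older bounds, the smoothing
constant in the original moment hypothesis has to be normalized, as it
implicitly is in the original proof. We show that these bounds are false
otherwise. All other assertions hold without any moment hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about the loss of memory in the equation
\begin{equation}\label{eq:kpz}
(\partial_t-\Delta)h=|\nabla h|^2+\eta,\qquad (t,x)\in(0,\infty)\times\TT^d,
\end{equation}
where the noise $\eta$ is ergodic in time. Solutions are understood as
$h=\log u$, with $u$ solving the linear equation
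\begin{equation}\label{eq:she}
(\partial_t-\Delta)u=\eta u,
\end{equation}
whose solution map is taken as given. One speaks of \emph{synchronization} if any
two solutions with the same noise approach each other up to a height shift. The
\emph{one force, one solution} principle says that solutions started in the
remote past converge, again up to a shift, to a single solution defined for all
times.

Results of this type go back to Sinai \cite{Sinai}. Rosati
\cite[Theorem 4.3]{Rosati} proved both properties for general ergodic cocycles
of positive operators that smooth into $C^\beta$. If $\lambda<0$ is the mean
logarithm of the contraction coefficient in Hilbert's projective metric, he
obtains the exponential rate $(1-\alpha/\beta)\lambda$ in $C^\alpha$ for
$\alpha<\beta$. His proof starts from Birkhoff's contraction formula
\cite{Birkhoff} and derives a random Krein--Rutman theorem, following
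\cite{AGD,Hennion} (see \cite{MS} for a general theory in ordered Banach
spaces). It then interpolates between decay in $L^\infty$ and growth in
$C^\beta$, and estimates that growth separately forwards and backwards in time.

For noise that is white in time there are other proofs. Gu and Komorowski
\cite{GK,GKsurvey,GK26} develop Sinai's Markov chain and couple it under a
random Doeblin condition, which gives exponential decay of moments of the
supremum distance between normalized solutions. Parekh
\cite[Corollary 4.5]{Parekh} adapts this to the open KPZ equation and reaches
H\"older norms, without a rate, through compactness and the convolution property
of the propagators. These arguments use independence in time and do not give the
theorem of \cite{Rosati}.

Our proof uses a single formula. If $A$ is a positive integral operator, the
derivative of $h\mapsto\log(Ae^h)$ is the Markov operator
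\[
g\mapsto \frac{A(e^hg)}{Ae^h}.
\]
This operator averages, so differences of solutions contract. It also smooths, so
the $C^\beta$ norm of a difference is bounded \emph{linearly} by its supremum
norm one time unit earlier. No interpolation is needed, and no rate is lost. The
constant in this bound depends on the oscillation of the solutions. The
oscillation is reset whenever the kernel is comparable to a constant, and such a
time has occurred within the last $o(n)$ steps before time $n$. Birkhoff's
formula and the Krein--Rutman theorem play no role. The whole argument consists
of Lemma~\ref{lem:step}, the proof of Theorem~\ref{thm:main}, and an application
of the chain rule in the appendix.

Several ingredients are known. Bounding contraction in Hilbert's metric through
the derivative is an idea of Nussbaum \cite{Nussbaum}, which Gaubert and Qu
\cite{GQ} connect with Dobrushin's coefficient. Doeblin's condition at recurrent
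times and the Cauchy argument for the limit are used in
\cite{Sinai,GK,GKsurvey}. Gaining regularity from a last application of the
propagator appears in \cite{Rosati,Parekh}, and the comparison principle is
classical (see \cite[Lemma 7.7]{GP} for rough noise). Our contribution is to
combine them through the linear smoothing bound. As a by-product we obtain the
rate $\lambda$ in $C^\beta$ itself, and the time-independent shifts expected in
\cite[Remark 5.11]{Rosati}.

One point about the hypotheses has to be made at the outset. In
\cite[Assumption 4.2]{Rosati} a logarithmic moment is imposed on the smoothing
constant of the solution map, but the proof applies that constant to the
\emph{normalized} solution map. The distinction matters: under the literal
hypothesis the two forward H\"older bounds are false
(Proposition~\ref{prop:counter}). We prove these two bounds under the hypothesis
in the form in which that proof uses it, and our condition is met by both
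examples of \cite{Rosati} (Lemma~\ref{lem:moments}). The rest of the theorem is
proved with no moment hypothesis at all.

\section{Notations}

Let $\TT^d=\RR^d/\ZZ^d$, and write $\osc f=\max f-\min f$ for $f\in C(\TT^d)$.
Fix $\beta>0$, and set $k=\lfloor\beta\rfloor$ and $p=k+2$. The norm of
$C^\beta=C^\beta(\TT^d)$ is $\|f\|_\beta=\|f\|_\infty+[f]_\beta$, where
\[
[f]_\beta=\sum_{1\le|\mu|\le k}\|\partial^\mu f\|_\infty
+\sum_{|\mu|=k}\sup_{x\ne y}
\frac{|\partial^\mu f(x)-\partial^\mu f(y)|}{|x-y|^{\beta-k}}.
\]
On the torus this seminorm is equivalent to the one in \cite{Rosati}. The symbol
$\lesssim$ hides constants that depend only on $d$ and the H\"older exponents.
We use that $\|fg\|_\beta\lesssim\|f\|_\beta\|g\|_\beta$, and that $C^\beta$
embeds compactly in $C^\alpha$ for $0<\alpha<\beta$. By convention
$\log0=-\infty$.

The only other result we quote is the ergodic theorem. If $\vt$ is an
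invertible, measure-preserving and ergodic map of a probability space and $Y$ is
integrable, then the averages $\frac1n\sum_{i=1}^nY(\vt^i\omega)$ and
$\frac1n\sum_{i=1}^nY(\vt^{-i}\omega)$ converge to $\EE Y$ on an invariant set
of full measure.

\section{Setting}

We call an operator $A$ on $C(\TT^d)$ \emph{admissible} if
\[
Af(x)=\int_{\TT^d}K(x,y)f(y)\ud y
\]
for a continuous, strictly positive kernel $K$, and if $A$ maps $C(\TT^d)$
boundedly into $C^\beta$. Its action on heights is
\[
F_A(h)=\log(Ae^h).
\]
Three numbers are attached to $A$, and none of them changes when $A$ is
multiplied by a positive scalar. The first two are
\[
R(A)=\frac{\max K}{\min K},\qquad
M(A)=\frac{\|A\|_{C\to C^\beta}}{\min A1}.
\]
Note that $M(A)\ge\max A1/\min A1\ge1$. The third, $\tau(A)$, is the least
constant such that
\[
\osc\big(F_A(h)-F_A(h')\big)\le\tau(A)\osc(h-h')
\qquad\text{for all }h,h'\in C(\TT^d).
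\]

To compare with \cite{Rosati}, let $E$ be the set of strictly positive
continuous functions with integral one, and let $A^\pi f=Af/\int Af$. Hilbert's
metric on $E$ is $d_H(f,g)=\osc\log(f/g)$. Thus $\tau(A)$ is the Lipschitz
constant of $A^\pi$ on $(E,d_H)$, exactly as in that paper.

\section{A one-step estimate}

\begin{lemma}\label{lem:step}
Let $A$ be admissible, and abbreviate $F=F_A$, $R=R(A)$, $M=M(A)$. For all
$h,h'\in C(\TT^d)$:
\begin{enumerate}[(i)]
\item $\min(h-h')\le F(h)-F(h')\le\max(h-h')$, and $\tau(A)\le1-1/R$.
\item $\osc F(h)\le\log R$, and $\osc F(h)\le\osc h+\log M$.
\item If $\osc h\le a$ and $\osc h'\le a$, then
\[
\|F(h)-F(h')\|_\beta\lesssim(Me^a)^p\,\|h-h'\|_\infty,
\qquad [F(h)]_\beta\lesssim(Me^a)^p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=h-h'$ and $h_s=h'+sg$. Differentiating $F(h_s)$ in $s$ gives
\begin{equation}\label{eq:formula}
F(h)-F(h')=\int_0^1Q_sg\ud s,\qquad Q_sg=\frac{A(e^{h_s}g)}{Ae^{h_s}}.
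\end{equation}

\textit{(i).} The number $Q_sg(x)$ is the mean of $g$ under the probability
density
\[
y\mapsto\frac{K(x,y)e^{h_s(y)}}{Ae^{h_s}(x)}
\ \ge\ \frac1R\,\frac{e^{h_s(y)}}{\int e^{h_s}}.
\]
In particular it lies between $\min g$ and $\max g$. The lower bound has mass
$1/R$ and does not depend on $x$, so it contributes a constant to $Q_sg$. The
rest of the density is nonnegative with mass $1-1/R$. Hence
$\osc Q_sg\le(1-1/R)\osc g$, and both claims follow from \eqref{eq:formula}.

\textit{(ii).} The first bound follows from
$(\min K)\int e^h\le Ae^h\le(\max K)\int e^h$, and the second from
$e^{\min h}A1\le Ae^h\le e^{\max h}A1$.

\textit{(iii).} Fix $s\in[0,1]$, and note that $\osc h_s\le a$. Neither $Q_s$
nor $[F(h_s)]_\beta$ changes if we rescale $A$ or add a constant to $h_s$. So
assume $\min A1=1$ and $0\le h_s\le a$. Then $w=Ae^{h_s}$ satisfies $w\ge1$ and
$\|w\|_\beta\le Me^a$, and the chain rule (Lemma~\ref{lem:chain}) gives
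\[
\|\log w\|_\beta+\|1/w\|_\beta\lesssim(Me^a)^{k+1}.
\]
For $s=1$ this proves the second bound. For the first, integrate over $s$ the
inequality
\[
\|Q_sg\|_\beta\lesssim\|A(e^{h_s}g)\|_\beta\,\|1/w\|_\beta
\lesssim(Me^a)^{k+2}\|g\|_\infty.\qedhere
\]
\end{proof}

\section{Synchronization for linear SPDEs}

Let $\vt$ be an invertible, measure-preserving and ergodic map of a probability
space $(\Omega,\mathcal F,\PP)$. The solution map of \eqref{eq:she} is
represented by bounded operators $\varphi_t(\omega)$ on $C(\TT^d)$, jointly
measurable in $(t,\omega)$, with $\varphi_0=\mathrm{Id}$ and
\[
\varphi_{t+n}(\omega)=\varphi_t(\vt^n\omega)\varphi_n(\omega),
\qquad t\ge0,\quad n=0,1,2,\dots
\]
Our first assumption is equivalent to points (i)--(iii) of
\cite[Assumption 4.2]{Rosati}.

\begin{assumption}\label{ass:path}
For all $\omega$ in an invariant set of full measure:
\begin{enumerate}[(i)]
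\item For $t>0$ the operator $\varphi_t(\omega)$ has a strictly positive kernel,
jointly continuous in $(t,x,y)\in(0,\infty)\times\TT^d\times\TT^d$.
\item For $0<S<T$ there is a finite $C(\omega,S,T)$ such that
$\|\varphi_t(\omega)f\|_\beta\le C(\omega,S,T)\|f\|_\infty$ for all
$t\in[S,T]$ and $f\in C(\TT^d)$.
\end{enumerate}
\end{assumption}

Then $\varphi_t(\omega)$ is admissible for $t>0$, and
\[
\overline M_T(\omega)=\sup_{1\le t\le T}M(\varphi_t(\omega))<\infty .
\]
The quantities $\overline M_T$, $R(\varphi_1)$ and $\tau(\varphi_1)$ are
measurable, since the extrema that define them can be taken over countable dense
sets. The next assumption is needed only for the forward H\"older bounds.

\begin{assumption}\label{ass:mom}
For every $T>1$ one has $\EE\log\overline M_T<\infty$.
\end{assumption}

It takes the place of the remaining point (iv) of
\cite[Assumption 4.2]{Rosati}, which asks that
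\begin{equation}\label{eq:old}
\EE\log C(\cdot,S,T)+\EE\sup_{S\le t\le T}d_H(\varphi_t^\pi f,f)<\infty,
\qquad 0<S<T,\quad f\in E.
\end{equation}
In Step 2 of the proof of \cite[Theorem 4.3]{Rosati}, the constant $C$ enters
through the inequality
\begin{equation}\label{eq:used}
[\varphi_t^\pi(\omega)f]_\beta\le C(\omega,1,T)\|f\|_\infty,
\qquad 1\le t\le T,\quad f\in E.
\end{equation}
Lemma~\ref{lem:moments} below shows that \eqref{eq:old} and \eqref{eq:used}
imply Assumption~\ref{ass:mom}. Proposition~\ref{prop:counter} shows that
\eqref{eq:old} alone is not enough for the theorem.

A \emph{solution started at time $m\in\ZZ$} is a function of the form
\[
h(t)=\log\big(\varphi_{t-m}(\vt^m\omega)e^{h(m)}\big),\qquad t\ge m,
\]
with $h(m)\in C(\TT^d)$. By the cocycle property, its restriction to
$[n,\infty)$ is a solution started at $n$, for every integer $n\ge m$. Adding a
constant to a solution gives another solution.

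\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:path} hold, and set $\lambda=\EE\log\tau(\varphi_1)$.
Write $h_i$ and $h_i^{-n}$ for the solutions started from $h_0^i\in C(\TT^d)$ at
times $0$ and $-n$. Then $\lambda\in[-\infty,0)$, and there is an invariant set
$\widetilde\Omega$ of full measure such that, for all
$\omega\in\widetilde\Omega$ and $T>0$:
\begin{enumerate}[(i)]
\item There are constants $c=c(\omega,h_0^1,h_0^2)$ with
\begin{equation}\label{eq:sup}
\limsup_{n\to\infty}\frac1n\log\sup_{h_0^1,h_0^2}\ \sup_{t\ge n}
\|h_1(t)-h_2(t)-c\|_\infty\le\lambda .
\end{equation}
If Assumption~\ref{ass:mom} holds as well, then
\begin{align}
\limsup_{n\to\infty}\frac1n\log\sup_{h_0^1,h_0^2}\ \sup_{t\in[n,n+T]}
\|h_1(t)-h_2(t)-c\|_\beta&\le\lambda,\label{eq:forward}\\
\limsup_{n\to\infty}\frac1n\log\sup_{h_0^i}\ \sup_{t\in[n,n+T]}
[h_i(t)]_\beta&\le0.\label{eq:growth}
\end{align}
\item There is a random function $h_\infty\colon\RR\to C^\beta$, continuous into
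$C^\alpha$ for every $\alpha<\beta$, such that with $c^{-n}=h_1^{-n}(0,0)$
\begin{equation}\label{eq:backward}
\limsup_{n\to\infty}\frac1n\log\sup_{h_0^1}\ \sup_{|t|\le T}
\|h_1^{-n}(t)-h_\infty(t)-c^{-n}\|_\beta\le\lambda .
\end{equation}
\end{enumerate}
\end{theorem}

For $0<\alpha<\beta$ we have $\|\cdot\|_\alpha\lesssim\|\cdot\|_\beta$ and
$\lambda\le(1-\alpha/\beta)\lambda<0$. So these four bounds imply the four
bounds of \cite[Theorem 4.3]{Rosati}. Taking gradients gives the statement for
Burgers' equation, \cite[Corollary 4.4]{Rosati}, with the improved rate.

\begin{corollary}
Under Assumptions~\ref{ass:path} and~\ref{ass:mom}, the bounds
\eqref{eq:forward} and \eqref{eq:backward} hold for $\nabla h_1-\nabla h_2$ and
$\nabla h_1^{-n}-\nabla h_\infty$, with no constants subtracted, in the norm of
$C^{\alpha-1}$ for every $0<\alpha\le\beta$. For $\alpha\le1$ this space is read
as $B^{\alpha-1}_{\infty,\infty}$.
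\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r>1$ such that $q=\PP(R(\varphi_1)\le r)>0$. By
Lemma~\ref{lem:step}(i), $\lambda\le q\log(1-1/r)<0$. Let $\widetilde\Omega$ be
an invariant set of full measure on which Assumption~\ref{ass:path} holds, and
on which the ergodic theorem holds for the countably many variables
\[
1_{\{R(\varphi_1)\le r\}},\qquad
\max\{\log\tau(\varphi_1),-L\},\qquad
\log\overline M_{L+1}\qquad(L\in\NN).
\]
The last family is included only under Assumption~\ref{ass:mom}. Fix
$\omega\in\widetilde\Omega$ and, without loss of generality, $T\in\NN$. For
$i\in\ZZ$, let $\tau_i$, $R_i$, $M_i$ be the values of $\tau(\varphi_1)$,
$R(\varphi_1)$, $\overline M_{2T+1}$ at $\vt^i\omega$.

\medskip
\textit{Step 1: pathwise bounds.} Let $j<n$ be integers, and let $h,h'$ be
solutions started no later than $j$. Denote by $I(t)$ the range of $h(t)-h'(t)$,
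a compact interval of length $|I(t)|=\osc(h(t)-h'(t))$. By
Lemma~\ref{lem:step}(ii), both $h(j+1)$ and $h'(j+1)$ have oscillation at most
$\log R_j$. Lemma~\ref{lem:step}(i) and the definition of $\tau$ then give
\begin{equation}\label{eq:contract}
I(t)\subseteq I(n)\quad\text{for }t\ge n,\qquad
|I(n)|\le2\log(R_j)\prod_{j<i<n}\tau_i .
\end{equation}
Again by Lemma~\ref{lem:step}(ii), both $h(n)$ and $h'(n)$ have oscillation at
most $a=\log R_j+\sum_{j<i<n}\log M_i$. Apply Lemma~\ref{lem:step}(iii) to
$A=\varphi_{t-n}(\vt^n\omega)$. For $t\in[n+1,n+1+2T]$ we get
\begin{equation}\label{eq:smooth}
\|h(t)-h'(t)\|_\beta\lesssim B_{j,n}\|h(n)-h'(n)\|_\infty,\qquad
[h(t)]_\beta\lesssim B_{j,n},
\end{equation}
where $B_{j,n}=\big(R_j\prod_{j<i\le n}M_i\big)^p$.

\medskip
\textit{Step 2: the ergodic theorem.} Call $i\in\ZZ$ \emph{good} if $R_i\le r$.
For fixed $\ve\in(0,1)$, each of the intervals $[(1-\ve)n,n)$ and
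$[-n,-(1-\ve)n)$ contains $q\ve n+o(n)$ good times. Hence the last good time
$j_n<n$ and the first good time $\ell_n\ge-n$ satisfy
\[
j_n/n\to1,\qquad \ell_n/n\to-1 .
\]
Consequently, for every fixed $m\in\ZZ$,
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac1n\sum_{0<i<n}\log\tau_i\le\lambda,\qquad
\limsup_{n\to\infty}\frac1n\sum_{\ell_n<i<m}\log\tau_i\le\lambda .
\end{equation}
Indeed, if the summands are truncated from below at $-L$, both averages converge
to $\EE\max\{\log\tau(\varphi_1),-L\}$, which decreases to $\lambda$ as
$L\to\infty$. Under Assumption~\ref{ass:mom}, the sums of $\log M_i$ over
$0<i\le n$ and over $0<i\le j_n$ are both $n\,\EE\log\overline M_{2T+1}+o(n)$.
Therefore
\begin{equation}\label{eq:temper}
0\le\log B_{j_n,n}\le p\log r+p\sum_{j_n<i\le n}\log M_i=o(n).
\end{equation}

\medskip
\textit{Step 3: forwards in time.} Apply \eqref{eq:contract} to $h_1,h_2$ with
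$j=0$. The intervals $I(n)$, $n\ge1$, are nested, and their lengths are at most
\[
\ve_n=2\log(R_0)\prod_{0<i<n}\tau_i .
\]
This number does not depend on the initial data, and
$\limsup\frac1n\log\ve_n\le\lambda$ by \eqref{eq:rate}. Let $c$ be the common
point of the intervals. Then $\|h_1(t)-h_2(t)-c\|_\infty\le\ve_n$ for $t\ge n$,
which proves \eqref{eq:sup}.

For $n$ large, so that $j_n\ge0$, apply \eqref{eq:smooth} to $h_1$ and $h_2+c$
with $j=j_n$. For $t\in[n+1,n+1+T]$ it gives
\[
\|h_1(t)-h_2(t)-c\|_\beta\lesssim B_{j_n,n}\,\ve_n,\qquad
[h_i(t)]_\beta\lesssim B_{j_n,n}.
\]
Together with \eqref{eq:temper}, this proves \eqref{eq:forward} and
\eqref{eq:growth}.

\medskip
\textit{Step 4: backwards in time.} Let $\mS_n$ be the set of solutions $h$
started at $-n$ with $h(0,0)=0$. Put $m=-T-1$, and take $n$ so large that
$\ell_n<m$. If $h,h'\in\mS_n$, then $0\in I(0)\subseteq I(m)$, and so
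$\|h(m)-h'(m)\|_\infty\le|I(m)|$. Use \eqref{eq:smooth} for the pair of times
$(m-1,m)$ and \eqref{eq:contract} for the pair $(\ell_n,m)$:
\begin{equation}\label{eq:diam}
\sup_{h,h'\in\mS_n}\ \sup_{|t|\le T}\|h(t)-h'(t)\|_\beta
\lesssim\delta_n:=B_{m-1,m}\log(r)\prod_{\ell_n<i<m}\tau_i .
\end{equation}
The factor $B_{m-1,m}$ does not depend on $n$, so
$\limsup\frac1n\log\delta_n\le\lambda$ by \eqref{eq:rate}.

Let $g_n$ be the element of $\mS_n$ with constant initial datum. For $n'\ge n$
the restriction of $g_{n'}$ lies in $\mS_n$. By \eqref{eq:diam}, the sequence
$(g_n)$ is therefore Cauchy in $C^\beta$, uniformly on bounded time intervals.
Its limit $h_\infty$ is measurable in $\omega$, and we set it to zero outside
$\widetilde\Omega$. Taking $h=h_1^{-n}-c^{-n}$ and $h'=g_{n'}$ in
\eqref{eq:diam} and letting $n'\to\infty$ proves \eqref{eq:backward}.

Finally, on $(-n,\infty)$ the function $g_n$ is continuous into $C(\TT^d)$ by
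Assumption~\ref{ass:path}(i), and for large $n$ it is bounded in $C^\beta$ on
$[-T,T]$ by \eqref{eq:smooth}. Both properties pass to $h_\infty$. By the
compact embedding, $h_\infty$ is continuous into $C^\alpha$ for $\alpha<\beta$.
\end{proof}

\section{Examples}

This section is not used in the proof above. It compares
Assumption~\ref{ass:mom} with \eqref{eq:old}.

\subsection{KPZ with fractional noise or space-time white noise}

\begin{lemma}\label{lem:moments}
Suppose that Assumption~\ref{ass:path} and \eqref{eq:old} hold. Then
Assumption~\ref{ass:mom} holds if, for every $T>1$, either \eqref{eq:used} is
satisfied or
\begin{equation}\label{eq:height}
\EE\sup_{1\le t\le T}\|\log\varphi_t1\|_\infty<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $C=C(\omega,1,T)$. Under \eqref{eq:height} it suffices to note that
\[
\log\overline M_T\le\log C+\sup_{1\le t\le T}\|\log\varphi_t1\|_\infty .
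\]
Now assume \eqref{eq:used}. The variable
$\xi=\sup_{1\le t\le T}d_H(\varphi_t^\pi1,1)$ is integrable by \eqref{eq:old}.
Fix $t\in[1,T]$ and put $z=\int\varphi_t1$, so that
$ze^{-\xi}\le\varphi_t1\le ze^\xi$. Let $\|f\|_\infty\le1$. Since
$1\le2+f\le3$, applying \eqref{eq:used} to $(2+f)/\int(2+f)$ and to $1$ gives
\[
[\varphi_t(2+f)]_\beta\le9Cz,\qquad[\varphi_t1]_\beta\le Cz .
\]
Hence $\|\varphi_tf\|_\beta\le(11C+e^\xi)z$, and
$\overline M_T\le(11C+e^\xi)e^\xi$.
\end{proof}

Two equations in $d=1$ are treated in \cite{Rosati}. One has
$\eta=V(x)\partial_tB^H_t$, with $V$ smooth and $B^H$ a fractional Brownian
motion of Hurst parameter $H\in(\frac12,1)$; here any $\beta>0$ is allowed. The
other has space-time white noise and any $\beta<\frac12$. Propositions 5.5 and
5.9 of that paper verify Assumption~\ref{ass:path} and \eqref{eq:old} for them,
and both proofs obtain \eqref{eq:old} by establishing \eqref{eq:height}. So all
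of Theorem~\ref{thm:main} applies to both equations.

\subsection{Why the smoothing constant must be normalized}

Multiplying $\varphi$ by a very small scalar cocycle improves $C$, but it only
shifts the solutions by functions of time. The following example exploits this.

\begin{proposition}\label{prop:counter}
Let $d=1$ and $0<\alpha<\beta<1$. There are a cocycle satisfying
Assumption~\ref{ass:path} and \eqref{eq:old}, and smooth initial data, such that
almost surely
\[
\limsup_{n\to\infty}\frac1n\log[h_1(n)-h_2(n)]_\alpha
=\limsup_{n\to\infty}\frac1n\log[h_1(n)]_\beta=+\infty .
\]
\end{proposition}

\begin{proof}
Let $\vt$ be the shift on i.i.d.\ integers $N_i\ge6$, $i\in\ZZ$, with
$\EE\log N_0=\infty$. By the Borel--Cantelli lemma,
$\limsup\frac1n\log N_{n-1}=\infty$ almost surely. Let $P_t=e^{t\partial_x^2}$
and $b_N(x)=1+\cos(2\pi Nx)$. Define
\[
\varphi_t(\omega)=e^{-tN_0^\beta}G_t,\qquad
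G_tf=P_tf+t\,b_{N_0}\int f,\qquad 0\le t\le1,
\]
and extend to $t>1$ by the cocycle property.

\textit{The hypotheses hold.} The kernel is strictly positive. It is jointly
continuous for $t>0$, also at integer times, because $G_t$ is strongly
continuous on $C(\TT)$ with $G_0=\mathrm{Id}$. Since
$\|b_N\|_\beta\lesssim N^\beta$ and $se^{-s}\le1$,
\[
\|\varphi_tf\|_\beta\lesssim\|P_tf\|_\beta+\|f\|_\infty,\qquad0\le t\le1 .
\]
The operator $P_t$ is a contraction on $C^\beta$, and it is bounded from
$C(\TT)$ to $C^\beta$ uniformly for $t\ge S>0$. So $C(\omega,S,T)$ can be chosen
deterministic. Moreover $1\le G_t1\le3$, whence
$d_H(\varphi_t^\pi f,f)\le2d_H(f,1)+\lceil t\rceil\log3$. This proves
\eqref{eq:old}.

\textit{The H\"older bounds fail.} Take $e^{h_0^1}=1$ and
$e^{h_0^2}=1+\frac12\cos(2\pi x)$. The operator $G_1$ doubles integrals and acts
as $P_1$ on functions of mean zero. Thus, up to a common positive factor,
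\[
e^{h_1(n)}=w+b_N,\qquad e^{h_2(n)}=w+b_N+\kappa_n\cos(2\pi x),
\]
where $N=N_{n-1}$, $\kappa_n=2^{-n}e^{-4\pi^2n}$, and $w$ is the image under
$P_1$ of a probability density. In particular
$|w-1|\le2\sum_{l\ge1}e^{-4\pi^2l^2}<0.1$.

Compare the points $0$ and $x_N=1/(2N)$. We have $w+b_N\ge2.9$ at $0$, while
$w+b_N\le1.1$ at $x_N$ and $\cos(2\pi x_N)>0.86$. Therefore
$h_1(n,0)-h_1(n,x_N)\ge\frac12$, and
\[
(h_2-h_1)(n,0)\le0.35\,\kappa_n,\qquad
(h_2-h_1)(n,x_N)\ge\log(1+0.78\,\kappa_n)\ge0.7\,\kappa_n .
\]
It follows that $[h_1(n)]_\beta\ge\frac12N_{n-1}^\beta$ and
$[h_1(n)-h_2(n)]_\alpha\ge\frac13\kappa_nN_{n-1}^\alpha$. Since
$\frac1n\log\kappa_n$ is constant, the claim follows.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{lem:chain}
If $w\in C^\beta$ and $w\ge1$, then
$\|\log w\|_\beta+\|1/w\|_\beta\lesssim\|w\|_\beta^{k+1}$.
\end{lemma}

\begin{proof}
Let $\Phi(s)=\log s$ or $\Phi(s)=1/s$. By the chain rule, each
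$\partial^\mu\Phi(w)$ with $|\mu|\le k$ is a fixed linear combination of
products
\[
\Phi^{(j)}(w)\,\partial^{\mu_1}w\cdots\partial^{\mu_j}w,
\qquad0\le j\le k,\quad|\mu_i|\le k .
\]
Every $\Phi^{(j)}$ is Lipschitz on $[1,\infty)$, and $\|w\|_\beta\ge1$. So each
factor has supremum norm and H\"older quotient of order $\beta-k$ bounded by a
constant times $\|w\|_\beta$. There are at most $k+1$ factors.
\end{proof}

\end{document}
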